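\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\ideal}{{\mathcal I}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\pic}{\operatorname{Pic}}

\newcommand{\mainstatement}{%
Suppose that a smooth irreducible non-degenerate subvariety
$X\subset\p^{2n-1}$ of dimension $n\geq 2$ carries a family
$\{D_t\}_{t\in T}$ of hypersurfaces of degree $d\geq 2$.
\begin{itemize}
\item[(i)] If two general members meet, then $n\leq 3$. Moreover,
$n=3$ exactly when a quadric cone of rank $4$ and a hypersurface of
degree $d$ in $\p^5$ link $X$ to a linear $\p^3$.
\item[(ii)] If two general members are disjoint, then the union $Y$ of
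the spans $\langle D_t\rangle$ is a rational normal scroll of
$n$-planes $S_{0,0,1,\ldots,1}\subset\p^{2n-1}$, of degree $n-1$. In
addition:
\begin{itemize}
\item[(a)] for $n\geq 3$, the scroll $Y$ and a hypersurface of degree
$d+1$ link $X$ to a rational normal scroll of $(n-1)$-planes
$S_{0,0,1,\ldots,1}\subset\p^{2n-3}$, of degree $n-2$;
\item[(b)] for $n=2$, the surface $X\subset\p^3$ has degree $d+1$ and
contains a line $L$, and the family is the pencil $|H-L|$ of plane
curves of degree $d$.
\end{itemize}
\end{itemize}}

\begin{document}

\title{Smooth $n$-dimensional subvarieties of $\p^{2n-1}$ swept out by
hypersurfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Sierra's classification of smooth $n$-folds
$X\subset\p^{2n-1}$ carrying a family of divisors whose linear spans
have dimension $n$. It rests on the scheme residual to one divisor in
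the intersection of $X$ with its span. Neither the theorems of Zak nor
those of Barth and Larsen are used, and no earlier classification is
needed.
\end{abstract}

\section{Introduction}

Let $X\subset\p^r$ be a smooth irreducible non-degenerate complex
projective variety of dimension $n\geq 2$, with hyperplane class $H$.
When the codimension is small, the divisors on $X$ are severely
restricted. For $r\leq 2n-2$, the work of Barth \cite{barth} and
Larsen \cite{larsen} gives $\pic(X)=\z H$, so every non-zero effective
divisor spans at least a hyperplane. Divisors with a smaller span
first appear for $r=2n-1$.

In that case, a family of linear divisors forces $X$ to be the Segre
variety $\p^1\times\p^{n-1}$, by a theorem of Lanteri and Turrini (see
\cite{sierra}, Th.~2.8). Next come the divisors spanning a $\p^n$,
which are called hypersurfaces. Ionescu and Toma \cite{it} constructed
smooth $n$-folds in $\p^{2n-1}$ fibred by hypersurfaces of any given
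degree, and Sierra obtained the full classification (\cite{sierra},
Th.~3.14). The purpose of this note is to give a simpler proof of his
result, which reads as follows.

\bigskip

\noindent{\bf Theorem \ref{main} (Sierra)}\hspace{0.2cm}\mainstatement

\bigskip

The proof in \cite{sierra} first reduces to a pencil, by means of
C.~Segre's classification of surfaces with a two-dimensional family of
plane curves, results on the extensions of those surfaces, and the
Barth--Larsen theorem. Part (i) then requires Zak's theorems on
tangencies and on linear normality \cite{zak}, and a description of
the threefolds on a quadric cone. Part (ii) requires a proof that $X$
is linearly normal, through secant varieties, Terracini's lemma and
the theorem on tangencies. Part (i) was later extended to any ambient
space in \cite{sierra2}, Cor.~1, using Morin's classification of
families of pairwise incident planes and, again, the theorem on
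tangencies.

We replace all these tools with one observation (Lemma \ref{res}).
Divide the equations of $D_t\subset\p^{2n-1}$ by the equation of $D_t$
in $X$. The $n-1$ linear equations then define a scheme
$C_t\subset X$, and the remaining equation shows that $D_t\sim dH$ on
$C_t$. Hence $H-D_t$ is negative on $C_t$, and $C_t$ cannot move with
$t$. If the divisors meet and $n\geq 3$, this makes $C_t$ empty, and
projection from $\langle D_t\rangle$ gives $n=3$ and the quadric. If
they are disjoint, it makes $C_t$ a line. The spans
$\langle D_t\rangle$ are then the tangent spaces to $X$ along that
line, and we write down their equations.

Several ingredients have precedents. For a plane curve on a surface in
$\p^4$, Ellia and Folegatti (\cite{ef}, Section~2) study the residual
scheme, compute its degree, and use the tangency argument of Lemma
\ref{res}(iii). The systems $|dH-D|$, and the fact that the centre of
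a projection is ample on its fibres, appear in \cite{bhss}. Ilic
obtains the scroll containing a Roth variety as a union of tangent
spaces along a line (see \cite{ilic}, Prop.~2.9), and determines the
class of the variety on it (\cite{ilic}, Th.~3.8). The passage from
that class to a linkage is the one in \cite{sierra}, Remark~3.12. What
we need of these ideas is proved below.

\section{Preliminaries}

Throughout, $X\subset\p^{2n-1}$ is a smooth irreducible non-degenerate
complex projective variety of dimension $n\geq 2$, and $T_pX$ is its
embedded tangent space at $p$. Linear equivalence is written $\sim$.

\begin{defn}
An effective divisor $D$ on $X$ is a \emph{hypersurface} if the linear
span $\langle D\rangle$ of the scheme $D$ has dimension $n$. Since $D$
has pure dimension $n-1$ and no embedded points, it is then defined in
$\langle D\rangle$ by a single form. A \emph{family} $\{D_t\}_{t\in T}$
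is a non-constant flat family of effective divisors on $X$ over an
irreducible projective variety $T$.
\end{defn}

The members of a family may be reducible or non-reduced, and may have
common components. They are numerically equivalent. They also cover
$X$, because their union is closed and a proper closed subset supports
only finitely many effective divisors of a given degree.

\begin{rem}\label{facts}
Two textbook facts will be used freely.
\begin{itemize}
\item[(i)] Let $Z$ be the common zero scheme of sections of $k$ line
bundles $A_1,\ldots,A_k$ on $X$. Each irreducible component of $Z$ has
codimension at most $k$. If $Z$ is empty or has codimension $k$, then
it has no embedded points and its class is $A_1\cdots A_k$.
\item[(ii)] Any $m$ forms of positive degree on $\p^m$ have a common
zero. In particular, a projective hypersurface of positive dimension
is connected, and every morphism $\p^m\to\p^{m-1}$ is constant.
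\end{itemize}
\end{rem}

\begin{nota}\label{scroll}
Given independent linear forms $x_1,\ldots,x_{n-1},y_1,\ldots,y_{n-1}$
on $\p^{2n-1}$, put
$$\Sigma=\left\{\operatorname{rank}
\begin{pmatrix}x_1&\cdots&x_{n-1}\\ y_1&\cdots&y_{n-1}\end{pmatrix}
\leq 1\right\}.$$
This is the rational normal scroll $S_{0,0,1,\ldots,1}$ of degree
$n-1$. Its rulings are the $n$-planes $\{\mu x=\lambda y\}$, for
$(\lambda:\mu)\in\p^1$, and they all contain the line $L=\{x=y=0\}$.
For $n=2$ we have $\Sigma=\p^3$, and for $n=3$ it is a quadric cone of
rank $4$.

For $n\geq 3$, the hyperplane $x_1=0$ cuts on $\Sigma$ the divisor
$P+R$, where
$$P=\{x=0\},\qquad R=\Sigma\cap\{x_1=y_1=0\}.$$
Deleting the first column of the matrix shows that $R$ is a scroll of
$(n-1)$-planes $S_{0,0,1,\ldots,1}\subset\p^{2n-3}$ of degree $n-2$.
We say that $\Sigma$ and a hypersurface $G\subset\p^{2n-1}$
\emph{link} $X$ to a variety $Z\neq X$ if $\Sigma\cap G=X\cup Z$ as
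schemes.
\end{nota}

\begin{lem}\label{link}
Let $n\geq 3$ and $X\subset\Sigma$. Assume that, away from $L$, the
scheme $X\cap P$ coincides with a hypersurface of degree $d$ in $P$.
\begin{itemize}
\item[(i)] If $\deg X=(n-1)d-1$, then $\Sigma$ and a hypersurface of
degree $d$ link $X$ to $P$.
\item[(ii)] If $\deg X=(n-1)d+1$, then $\Sigma$ and a hypersurface of
degree $d+1$ link $X$ to $R$.
\end{itemize}
\end{lem}

\begin{proof}
The scroll $\Sigma$ is the cone with vertex $L$ over the Segre variety
$\p^1\times\p^{n-2}$. So it is projectively normal, and
$\Sigma\setminus L$ is a vector bundle over $\p^1\times\p^{n-2}$. Its
class group is therefore generated by $P$ and $R\sim H-P$, and we can
write $X\sim aH+bP$. Now $P\setminus L$ is a fibre of
$\Sigma\setminus L\to\p^1$, and $\pic(P\setminus L)=\z H$ since
$n\geq 3$. Restricting to this fibre gives $a=d$, and taking degrees
gives $b=\deg X-(n-1)d$. Thus $X+P\sim dH$ in (i), and
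$X+R\sim(d+1)H$ in (ii). By projective normality, these reduced
divisors are cut out by hypersurfaces.
\end{proof}

\subsection{The residual scheme}\label{residual}

From now on, $\{D_t\}_{t\in T}$ is a family of hypersurfaces of degree
$d\geq 2$ on $X$, and $P_t=\langle D_t\rangle$. Let $D$ be a member,
with span $P$. It is defined in $\p^{2n-1}$ by equations
$$x_1=\cdots=x_{n-1}=F=0,$$
where the $x_i$ are linear forms defining $P$ and $\deg F=d$. If
$s\in H^0(\an_X(D))$ is the equation of $D$ in $X$, then on $X$ we have
\begin{equation}\label{divide}
x_i=s\,w_i,\qquad F=s\,g,
\end{equation}
with $w_i\in H^0(\an_X(H-D))$ and $g\in H^0(\an_X(dH-D))$. The
\emph{residual scheme} of $D$ is
$$C=\{w_1=\cdots=w_{n-1}=0\}\subset X.$$
That of $D_t$ is denoted by $C_t$.

\begin{lem}\label{res}
For every member $D$ of the family:
\begin{itemize}
\item[(i)] $X\cap P=D\cup C$ as sets, and $X\cap P=D$ as schemes away
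from $C$;
\item[(ii)] every point of $C$ lies on a curve contained in $C$, and
$D\cdot\Gamma=d\deg\Gamma$ for every curve $\Gamma\subset C$;
\item[(iii)] $T_pX=P$ for every $p\in C\cap D$;
\item[(iv)] $C_t=C$ as sets, for every $t\in T$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate from \eqref{divide}. The components of $C$ have
positive dimension, as $C$ is defined by $n-1$ equations. Since the
$x_i$ and $F$ generate the ideal $(s)$ on $X$, the sections $w_i$ and
$g$ have no common zero. So $g$ trivializes $\an_C(dH-D)$, which
proves (ii). At a point $p\in C\cap D$, each $x_i=sw_i$ vanishes to
order at least two on $X$. Hence $T_pX\subset P$, and (iii) follows
because both spaces have dimension $n$.

Finally, an irreducible curve $\Gamma\subset C$ satisfies
$$(H-D_t)\cdot\Gamma=(1-d)\deg\Gamma<0,$$
so every section of $\an_X(H-D_t)$ vanishes on it. Thus
$C\subset C_t$ as sets, and (iv) follows by symmetry.
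\end{proof}

\section{Subvarieties $X\subset\p^{2n-1}$ swept out by hypersurfaces}

Since the $D_t$ cover the non-degenerate variety $X$, two general
members have different spans. Fix two such members $D,D'$. We keep the
notation $P,x_i,F,s,w_i,g,C$ of Section \ref{residual} for $D$, and
write $P',y_i,F',s',w_i',g',C'$ for the corresponding data of $D'$. We
are free to replace the $y_i$ by another basis of the linear forms
vanishing on $P'$.

In both propositions below, $P\cap P'$ turns out to be a line $L$. The
forms $x_i,y_i$ are then independent, and define a scroll $\Sigma$ as
in Notation \ref{scroll}.

\subsection{Case $D\cap D'\neq\emptyset$}

\begin{prop}\label{meet}
Assume that $D\cap D'\neq\emptyset$ and $n\geq 3$. Then $C=\emptyset$,
$n=3$, and $P\cap P'$ is a line. Moreover $\deg X=2d-1$, and
$X\subset\Sigma$ for a suitable choice of $y_1,y_2$.
\end{prop}

\begin{proof}
By Lemma \ref{res}(i),
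$$D'\cap P=(D'\cap D)\cup(D'\cap C).$$
This union is disjoint, since at a common point $p$ we would have
$P=T_pX=P'$ by Lemma \ref{res}(iii) and (iv). On the other hand,
$D'\cap P$ is connected: it is the zero set of the single form $F'$ on
the linear space $P\cap P'$, and its dimension is at least
$\dim(D\cap D')\geq n-2\geq 1$. Hence $D'\cap C=\emptyset$. As $D'$ is
positive on every curve in $C$, Lemma \ref{res}(ii) gives
$C=\emptyset$.

Projection from $P$ therefore extends to a morphism
$$\varphi=(w_1:\cdots:w_{n-1}):X\to\p^{n-2},$$
whose image spans $\p^{n-2}$ because $X$ is non-degenerate. A curve
$\Gamma$ is contracted by $\varphi$ if and only if
$(H-D)\cdot\Gamma=0$, and then $D'\cdot\Gamma=\deg\Gamma>0$. The
components of the fibres have dimension at least two, so
\begin{equation}\label{meets}
D'\text{ meets every irreducible component of every fibre of }\varphi.
\end{equation}
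In particular, $\varphi(M)=\varphi(X)$ for some irreducible component
$M$ of $D'$. We have $M\not\subset P$, since otherwise
$M=P\cap P'\cong\p^{n-1}$ and $\varphi(M)$ would be a point. So
$\varphi(X)$ lies in the projection of $P'$ from $P$, a linear space
of dimension $n-1-\dim(P\cap P')$. This space must be all of
$\p^{n-2}$, so $P\cap P'$ is a line $L$. The scheme $D\cap D'$ is
contained in $L$ and has dimension at least $n-2\geq 1$. We conclude
that $n=3$ and that $D\cap D'=L$ as schemes.

A fibre $E$ of $\varphi:X\to\p^1$ is a divisor contained in a
hyperplane through $P$. That hyperplane cuts $P'$ in a plane, since
$P$ and $P'$ span $\p^5$. Thus $E\cap D'$ is a closed subset of a
plane with no isolated points, and so it is connected. By
\eqref{meets}, $E$ is connected too. By symmetry,
$\varphi'=(w_1':w_2')$ is also a morphism onto $\p^1$ with connected
fibres. Since $H-D$ and $H-D'$ are numerically equivalent, $\varphi$
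and $\varphi'$ contract the same curves. Hence they have the same
fibres, and differ by an automorphism of $\p^1$.

Choose $y_1,y_2$ so that $\varphi=\varphi'$. Then $x_1y_2=x_2y_1$ on
$X$, that is, $X\subset\Sigma$. As distinct fibres are disjoint and
$H\cdot D\cdot D'=\deg L=1$, we also get
$$0=H\cdot(H-D)\cdot(H-D')=\deg X-2d+1.\qedhere$$
\end{proof}

\subsection{Case $D\cap D'=\emptyset$}

\begin{prop}\label{disjoint}
Assume that $D\cap D'=\emptyset$. Then $P\cap P'$ is a line $L$, the
scheme $C$ equals $L$, and $\deg X=(n-1)d+1$. For a suitable choice of
the $y_i$, the spaces $P_t$ are exactly the rulings of $\Sigma$.
\end{prop}

\begin{proof}
The linear space $P\cap P'$ has dimension at least one, and $F,F'$
have no common zero on it. So it is a line $L$, and
$(F:F'):L\to\p^1$ is a surjective morphism. By Lemma \ref{res}(i) and
(iv), the support of $C$ lies in $L$. Hence $C$ has no embedded points
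and has class $(H-D)^{n-1}$, by Remark \ref{facts}(i). Since $D^2$ is
numerically equivalent to $D\cdot D'=0$, Lemma \ref{res}(ii) gives
$$d\deg C=D\cdot C=D\cdot(H-D)^{n-1}=D\cdot H^{n-1}=d.$$
Thus $C=L$ as schemes, and likewise $C'=L$. Furthermore,
$$1=H\cdot(H-D)^{n-1}=\deg X-(n-1)d.$$

Next we compute $T_pX$ for $p\in L$. Let $\ideal\subset\an_X$ be the
ideal sheaf of $L$. It is generated by the $w_i$ and also by the
$w_i'$, while $g$ and $g'$ vanish nowhere on $L$. So the $w_i/g$ and
the $w_i'/g'$ give two global frames of the same vector bundle
$(\ideal/\ideal^2)(1-d)$, of rank $n-1$ on $L$. They differ by an
invertible matrix of regular functions on $L\cong\p^1$, that is, of
constants. Choose the $y_i$ so that the two frames agree. Then, by
\eqref{divide}, near $L$ we have
$$F'x_i-Fy_i=FF'\left(\frac{w_i}{g}-\frac{w_i'}{g'}\right)
\equiv 0\pmod{\ideal^2}.$$
Differentiating at $p\in L$, where $x_i$ and $y_i$ vanish, we obtain
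$n-1$ independent linear equations for $T_pX$. Therefore
$$T_pX=\{F'(p)\,x=F(p)\,y\}.$$
As $p$ runs over $L$, these are all the rulings of $\Sigma$.

By Lemma \ref{res}(iii) and (iv), $T_pX=P_t$ whenever
$p\in L\cap D_t$. Every $D_t$ meets $L$, because $D_t\cdot L=d$, and
every point of $L$ lies on some $D_t$. So the spaces $P_t$ are
precisely the spaces $T_pX$ with $p\in L$.
\end{proof}

The classification follows at once.

\begin{thm}[Sierra]\label{main}
\mainstatement
\end{thm}

\begin{proof}
(i) If $n\geq 3$, Proposition \ref{meet} shows that $n=3$ and that $X$
has degree $2d-1$ and lies on the quadric $\Sigma$ of rank $4$. Since
$C=\emptyset$, the scheme $X\cap P$ is $D$, and Lemma \ref{link}(i)
gives the linkage. Conversely, a variety linked in this way has
dimension three.

(ii) Proposition \ref{disjoint} gives $X\subset Y=\Sigma$ and
$\deg X=(n-1)d+1$. Since $C=L$, the scheme $X\cap P$ coincides with
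$D$ away from $L$, so (a) follows from Lemma \ref{link}(ii). If $n=2$,
then $X$ has degree $d+1$ and contains $L$, and the $P_t$ are all the
planes through $L$. The plane $P_t$ cuts on $X$ the divisor $D_t+C_t$,
where $C_t$ has degree one and is supported on $L$. Hence $C_t=L$,
which proves (b).
\end{proof}

\begin{rem}
For $n\geq 3$ we have found $L\subset X\subset\Sigma$ in both cases,
so $X$ is a Roth variety in the sense of \cite{ilic}. Such varieties
are linearly normal (\cite{ilic}, Th.~3.8). Linear normality, which is
the main intermediate step in \cite{sierra}, is thus recovered as a
consequence of the classification.
\end{rem}

\end{document}
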